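\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\jj}{\mathfrak j}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\mathsf G}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

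\title[The symmetries of the operations on Hochschild homology]{The Johnson image as the symmetries of the operations on the Hochschild complex of commutative Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klamt's looped diagrams define string operations on the Hochschild homology of a commutative Frobenius algebra. For the cohomology algebra of a closed surface of genus $g\geq 3k$ we prove that an outer derivation of degree $k$ of the surface Lie algebra commutes with all these operations if and only if it lies in the image of the Johnson homomorphism. Thus, in the stable range, operations on free loops cut out exactly the derivations coming from diffeomorphisms, which the Goldman bracket and the Turaev cobracket fail to do. The same theorem determines which rational families of self-equivalences of $\#^g(S^r\times S^r)$, for odd $r\geq3$, respect all string operations. On the way we show that the homology of the formal operations on the bar construction is concentrated in one degree in each weight.
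\end{abstract}
\maketitle

\section*{Introduction}

For a commutative Frobenius dg-algebra $A$ there is a large supply of maps
\[C_*(A,A)^{\otimes p}\to C_*(A,A)^{\otimes q}\]
given by universal formulas. They form Wahl's complex $\Nat_{cFr}$ of formal operations \cite{Wah}. Klamt \cite{Kla} constructed such operations from looped diagrams. If $A$ models a simply connected closed manifold $M$, they act on the cohomology of the free loop space $LM$. They include the dual of the Chas--Sullivan product, the BV-operator, the algebraic Goresky--Hingston product, Loday's $\lambda$--operations and the operations given by Sullivan diagrams of any genus.

One reason for wanting so many operations is the hope that compactified string topology \cite{Sul} knows more about a manifold than its homotopy type. This can be measured by asking which self-equivalences of $M$ respect the operations. All of them respect the operations parametrized by uncompactified moduli spaces \cite{Bia}, whereas some families do not respect the Goresky--Hingston operation \cite{NW19}. In this paper we determine the symmetries of the \emph{whole} collection of operations in the basic case
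\[W_g=\#^g(S^r\times S^r),\qquad r\text{ odd}.\]

We first recall what is known. Let $\bar\p$ be the Lie algebra with generators $e_1,f_1,\dots,e_g,f_g$ and relation $\sum[e_i,f_i]=0$. Let $\bar\h_g=\bigoplus_{k\geq1}\bar\h_g(k)$ be its Lie algebra of outer derivations of positive degree, and let $\bar\jj_g$ be the subalgebra generated by $\bar\h_g(1)$. For $r\geq3$, $\bar\h_g$ is the rational homotopy Lie algebra of the self-equivalences of $W_g$ \cite{BM}. For $r=1$ it is the target of the Johnson homomorphisms of the mapping class group, and by a theorem of Hain \cite{Hai} their rational image is $\bar\jj_g$ if $g\geq3$. See \cite{KRW} for the relation between this image and diffeomorphisms when $r\geq 3$.

Kawazumi and Kuno \cite{KK} proposed to find equations for the Johnson image from operations on curves, and showed that the Turaev cobracket provides some. Its framed version is equivalent to the Enomoto--Satoh trace \cite{ES,AKKN}. These equations are insufficient already in degree $6$ \cite{MSS}. Further obstructions were constructed from graphs \cite{Con,KS}, and Naef and Willwacher \cite{NW26}, building on \cite{FNW}, obtained a stably complete sequence of them. Theirs are the differentials of a spectral sequence for a graph complex, each defined on the kernel of the previous one. This leaves open whether operations on loops detect the Johnson image. We show that they do.

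\begin{Th}[see Theorem \ref{th:main}]\label{th:A}
Let $A=H^*(W_g;\Q)$, let $g\geq3k$ and let $D\in\bar\h_g(k)$. The following are equivalent:
\begin{enumerate}
\item $D$ lies in the Johnson image $\bar\jj_g$.
\item $D$ commutes with every map $HH_*(A)^{\otimes p}\to HH_*(A)^{\otimes q}$, $p,q\geq0$, induced by a cycle of $\Nat_{cFr}$.
\item $D$ annihilates every class in $HH_*(A)^{\otimes q}$, $q\geq1$, given by a cycle of looped diagrams without inputs.
\end{enumerate}
\end{Th}

For surfaces, the symmetries in $\bar\h_g$ of the operations are therefore stably just those which come from diffeomorphisms. For $r\geq3$ we have $HH_*(A)\cong H^*(LW_g;\Q)$. The theorem then says that, in the stable range, a rational homotopy class of self-equivalences respects all of Klamt's string operations exactly if it is a sum of iterated Samelson products of classes of lowest degree. The proof shows that the required cycles exist, but it gives no closed formula for them.

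The argument passes through based loops, where the Hochschild complex is replaced by the bar construction $BV$ of an augmentation ideal $V$. Formal operations are graded by their \emph{weight}, the number of copies of the diagonal class they use.

\begin{Th}[see Theorem \ref{th:bar}]\label{th:B}
For non-unital commutative Frobenius algebras $V$, the complex of formal operations $BV^{\otimes m}\to BV^{\otimes n}$ of weight $\ell$ has rational homology only in its top degree $2\ell$.
\end{Th}

So there is no obstruction to building operations term by term. We use this to build operations with values in the Johnson image of a bordered surface, and deduce the based analogue of Theorem \ref{th:A} (Theorem \ref{th:based}). To get to free loops we show that sufficiently many closed curves determine a substitute for a base point, up to ambiguities which the based operations do not see.

Besides classical algebra we use two groups of known results, both stated in Section \ref{sec:based}. The first describes the representations of the infinite symplectic group \cite{DPS,SS}. The second concerns graph cohomology \cite{FNW,NW26,Wil}. It is needed only to exclude trivial representations and to obtain the range $g\geq3k$.

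\medskip

Section \ref{sec:def} contains the definitions and the implication (1)$\Rightarrow$(2). In Section \ref{sec:bar} we prove Theorem \ref{th:B} and translate it into a lifting property for maps of tensor algebras. Section \ref{sec:based} treats based loops. In Section \ref{sec:free} we pass to free loops and prove Theorem \ref{th:A}. The appendix lists the notation.

\subsection*{Conventions}
We work over $\Q$ unless another field is named. Frobenius structures have even degree, so the PROP $cFr$ carries no signs. Hochschild complexes are normalized. Derivations act on tensor products by the Leibniz rule.

\section{Symplectic derivations and their action}\label{sec:def}

\subsection{Symplectic derivations}
Let $H_g$ be the vector space with symplectic basis $e_1,f_1,\dots,e_g,f_g$, where $\la e_i,f_i\ra=1$. Put $H_\infty=\bigcup H_g$ and $\Sp=\bigcup\Sp(H_g)$. For a symplectic space $H$ we write $T=T(H)$ for the tensor algebra and $\p=\p(H)$ for the free Lie algebra. The class of $u\in T$ in the space of cyclic words $|T|=T/[T,T]$ is denoted by $|u|$. The Poincar\'e--Birkhoff--Witt isomorphism gives
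\begin{equation}\label{eq:pbw}
|T|=\bigoplus\nolimits_j|S^j\p|,\qquad |S^j\p|=S^j\p/[\p,S^j\p].
\end{equation}

For $H$ finite-dimensional put $\omega=\sum[e_i,f_i]$. Let $\h(H)=\bigoplus_{k\geq1}\h(k)$, where $\h(k)$ consists of the derivations of $\p$ which kill $\omega$ and raise length by $k$. A cyclic word $w=|w_1\cdots w_d|$ defines a derivation by
\[D_w(y)=\sum\nolimits_j\la y,w_j\ra\, w_{j+1}\cdots w_dw_1\cdots w_{j-1},\qquad y\in H.\]
By \cite{Kon}, this identifies the part of length $k+2$ of $|S^2\p|$ with $\h(k)$ and the part of length two with $\mathfrak{sp}(H)$. Moreover
\begin{equation}\label{eq:adj}
[E,D_w]=D_{Ew}\qquad\text{for }E\in\h(H).
\end{equation}

The elements of $\h(1)\cong\Lambda^3H$ are called \emph{tripods}. They generate a subalgebra $\jj(H)$. We write $\h_g$ and $\jj_g$ if $H=H_g$. Extending derivations by zero, we form the unions $\h_\infty$ and $\jj_\infty$.

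Let $I\subset\p(H_g)$ be the ideal generated by $\omega$. Put $\bar\p=\p/I$ and $\bar T=T/(\omega)$. The map $\h_g\to\bar\h_g$ is onto. Indeed, a lift to $\p$ of a derivation of $\bar\p$ of positive degree sends $\omega$ into $[H_g,I]$, and so can be corrected by a derivation with values in $I$. The image of $\jj_g$ is $\bar\jj_g$.

\subsection{The action on Hochschild homology}
Let $A=H^*(W_g)$. The graded dual of its bar construction is $T(H_g\oplus\Q z)$ with $dz=\omega$. This is a resolution of $\bar T$, and by Koszul duality $HH_*(A)$ is the graded dual of $HH_*(\bar T)$. Hence $\bar\h_g$ acts on $HH_*(A)$.

On chains, $D\in\h_g$ extends to the resolution by $Dz=0$. Its transpose is a Hochschild cocycle of $A$, which acts on $C_*(A,A)$ by the Lie derivative $L_D$. The projection from $C_*(A,A)$ to the bar construction commutes with this action, so it induces an equivariant map
\begin{equation}\label{eq:proj}
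HH_*(A)^{\otimes q}\to(\bar T^{\otimes q})^*.
\end{equation}

\begin{Prop}\label{prop:easy}
The elements of $\bar\jj_g$ commute with all maps induced by cycles of $\Nat_{cFr}$.
\end{Prop}
\begin{proof}
It is enough to consider a tripod $t$. Let $\epsilon$ have degree $r$ and square zero. On $A_t=\Q[\epsilon]\otimes A$, change the product of two elements of $A^r=H_g^*$ by $\epsilon$ times the transpose of $t:H_g\to H_g^{\otimes2}$. Since $t\in\Lambda^3H_g$ and $\epsilon^2=0$, this is a commutative Frobenius algebra over $\Q[\epsilon]$ with the same trace. Its Hochschild differential is $b\pm\epsilon L_t$.

A formal operation is by definition natural in all dg-functors on $cFr$. So a cycle commutes with the connecting homomorphisms of
\[0\to\epsilon A^{\otimes-}\to A_t^{\otimes_{\Q[\epsilon]}-}\to A^{\otimes-}\to0,\]
and these are given by $L_t$.
\end{proof}

\section{The formal operations on the bar construction}\label{sec:bar}

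\subsection{The complexes of diagrams}
Let $cFr_+$ be the PROP spanned by the surfaces all of whose components have an output \cite[Section 2.1]{Kla}. Let $\cP\subset cFr_+$ be spanned by those with no disc component. A basis element of $\cP(S,O)$ is a partition of $S\sqcup O$ into blocks $B$ meeting $O$, each with a genus $g_B\geq0$, such that no singleton has genus zero. Its \emph{weight} and \emph{excess} are
\[\ell=\sum\nolimits_B(|B\cap O|-1+g_B),\qquad \operatorname{ex}=\sum\nolimits_B(|B|-2+2g_B)\geq0.\]
They satisfy $|O|-|S|=2\ell-\operatorname{ex}$.

By a \emph{non-unital commutative Frobenius algebra} we mean a non-unital commutative algebra $V$ with a symmetric element $\Delta\in V\otimes V$ such that $(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a$. Then $\Q\oplus V$ is a $cFr_+$--algebra and $V$ is a $\cP$--algebra. Its bar construction is $BV=\bigoplus_{j\geq0}V[1]^{\otimes j}$.

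\begin{Def}
Let $\cB_\ell(S;n)$ be the part of weight $\ell$ of $\bigoplus_{k_1,\dots,k_n\geq0}\cP(S,k_1+\dots+k_n)$. We view the outputs as points on $n$ intervals and call the basis elements \emph{diagrams}. The bar differential $d_{out}$ is the signed sum of all ways of merging two neighboring points. Put
\[\cN_\ell(S,m;n)=\prod_{j\in\mathbb N^m}\cB_\ell(S\sqcup j;n),\]
where $j$ stands for $|j|=j_1+\dots+j_m$ further inputs. Its differential is $d_{out}+d_{in}$, where $d_{in}$ is precomposition with the bar differential.
\end{Def}

By the Yoneda lemma, as in \cite[Theorem 2.1]{Wah}, $\cN_\ell(S,m;n)$ is the complex of formal operations $V[1]^{\otimes S}\otimes BV^{\otimes m}\to BV^{\otimes n}$ of weight $\ell$. The degree of a diagram is $2\ell-\operatorname{ex}$. Both differentials raise the excess by one, and $d_{in}$ raises $|j|$ by one. The complex $\cB_\ell(S;n)$ is finite-dimensional.

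\begin{Lemma}\label{le:extend}
Suppose that the complexes $\cB_\ell(S';n)$ have no homology in excess one, for all $S'$. Let $\phi\in\cN_\ell(S,m;n)$ have excess zero, and let $d\phi$ vanish in the components with $|j|<s$. Then some cycle agrees with $\phi$ in these components.
\end{Lemma}
\begin{proof}
Write $\phi_i$ for the part with $|j|=i$. We have $d_{out}d_{in}\phi_{s-1}=d_{in}^2\phi_{s-2}=0$. So we can choose a new $\phi_s$ with $d_{out}\phi_s=-d_{in}\phi_{s-1}$, and continue.
\end{proof}

\subsection{Diagrams of genus zero}
Let $\cB'_\ell(S;n)$ be the quotient of $\cB_\ell(S;n)$ by the diagrams with a block of positive genus. In this quotient, merging two points of the same block gives zero. For $S=\emptyset$, the cycles of excess zero are the weight systems for the six-term relation, that is, for the classical Yang--Baxter equation (compare \cite{BEER}). The normal form below is suggested by the work on these weight systems in \cite{BHLR,Chu}.

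\begin{Prop}\label{prop:zero}
The complex $\cB'_\ell(S;n)$ has homology only in excess zero.
\end{Prop}
\begin{proof}
Order $S$, and order all outputs by placing the intervals one after another. In a diagram of excess zero every block has two elements. An output joined to an input is a \emph{mark}, labeled by this input. The other blocks are \emph{chords}. The first point of a chord is its \emph{tail} and the second is its \emph{head}. Call the gap between two neighbors on an interval \emph{soft} if, from left to right, they are
\[(\text{head},\text{tail}),\qquad(\text{mark},\text{tail}),\qquad\text{or}\qquad(\text{mark }s,\text{mark }s')\text{ with }s<s'.\]

To a diagram $x$ of genus zero we associate a diagram $o(x)$ of excess zero. Join consecutive outputs of each block by chords. Where a head and a tail meet, separate them with the head on the left. Place the inputs of the block as marks, in increasing order, immediately before its first tail, or in the place of its only output. Then $x$ arises from $o(x)$ by closing some soft gaps. Conversely, closing any set of soft gaps in a diagram $y$ of excess zero gives a diagram $x$ of genus zero with $o(x)=y$.

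In $o(x)$, let $\nu_1$ count the pairs of a head and a later tail, let $\nu_2$ count the pairs of a mark and a later end of a chord, and let $\nu_3$ count the pairs of marks in increasing order. We claim that every term of $d_{out}x$ either closes a further soft gap or increases $(\nu_1,\nu_2,\nu_3)$ lexicographically. Suppose the term merges neighbors $q<q'$ lying in blocks $B\neq B'$. Below, $\min$ and $\max$ refer to the outputs of a block.

Assume first that both blocks have at least two outputs. In terms of $x$, the number $\nu_1$ counts the pairs of a head and a tail at the same or a later point. Identifying $q$ with $q'$ does not decrease this count. Passing to the chords of the merged block then moves one tail from $q$ rightwards to $\min(\max B,\max B')$, and one head from $q$ leftwards to $\max(\min B,\min B')$. A tail which really moves arrives at a head, and a head which really moves arrives at a tail. In either case $\nu_1$ increases. If nothing moves, there are two possibilities.
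\begin{itemize}
\item $q=\min B$ and $q'=\max B'$. Then the identification itself increases $\nu_1$.
\item $q=\max B$ and $q'=\min B'$. Then the chords of $o(x)$ are unchanged. If $B'$ has no input, the gap is soft. Otherwise its marks move to the left past the chords of $B$, and $\nu_2$ increases.
\end{itemize}

If one of the blocks has a single output, the chords of $o(x)$ are again unchanged. Either its marks move to the left past an end of a chord, and $\nu_2$ increases, or they are sorted together with the adjacent marks of the other block. In the latter case $\nu_3$ increases unless the gap is soft. This proves the claim.

Filter by $(\nu_1,\nu_2,\nu_3)$. The associated graded complex is a sum over the diagrams $y$ of excess zero. The summand of $y$ has the sets of soft gaps of $y$ as a basis, and its differential adds one gap in all ways, with coefficients $\pm1$. If $y$ has a soft gap, the summand is the cone of an isomorphism. If not, it is spanned by $y$.
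\end{proof}

\subsection{Result and proof}
\begin{Theorem}\label{th:bar}
The complexes $\cB_\ell(S;n)$ and $\cN_\ell(S,m;n)$ have homology only in excess zero, that is, in degree $2\ell$.
\end{Theorem}
\begin{proof}
The second statement follows from the first by the complete filtration by $|j|$. We prove the first, for all $S$, by induction on $\ell$.

Let $\mathsf e\in\cP(\emptyset,1)$ be the product of the two factors of $\Delta$. Multiplication by $\mathsf e$ raises the genus of a block by one. Adjoin an odd element $\eta$ of weight one with $d\eta=\mathsf e$. This gives a complex
\[\cB^\eta=\bigoplus_{h\geq0}\big(\cB_{\ell-h}(S\sqcup h;n)\otimes\operatorname{sgn}\big)_{\Sigma_h},\]
in which $h$ further inputs are filled with $\eta$. Its differential still raises the excess by one. Equivalently, the blocks are now labeled by elements of the Koszul complex $\Q[\mathsf e]\otimes\Lambda[\eta]$, and singletons by elements of its augmentation ideal. Filtering by the number of outputs, we see that $\cB^\eta\to\cB'_\ell(S;n)$ is a quasi-isomorphism. So $\cB^\eta$ has homology only in excess zero.

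Let $F_h\subset\cB^\eta$ be the subcomplex with at most $h$ copies of $\eta$. Then $F_0=\cB_\ell(S;n)$. For $h\geq1$, the quotient $F_h/F_{h-1}$ has homology only in excess zero by induction. We show that its cycles of excess zero lift to cycles of $F_h$.

Represent such a cycle by a cycle $\phi\in\cB_{\ell-h}(S\sqcup h;n)$. By induction and Lemma \ref{le:extend}, there is a cycle $\widetilde\phi\in\cN_{\ell-h}(S,h;n)$ whose component at $j=(1,\dots,1)$ is $\phi$. In the bar construction, the word $[\eta]$ of length one and the word $[\Delta]$ of length two both have boundary $\pm[\mathsf e]$. So $\xi=[\eta]\pm[\Delta]$ is a cycle for one choice of sign. Then $\widetilde\phi(\xi,\dots,\xi)$ is a cycle of $F_h$, and its term with $h$ copies of $\eta$ is $\pm\phi(\eta,\dots,\eta)$.

The long exact sequences now show that $F_{h-1}\to F_h$ is injective on homology in positive excess. Hence so is $F_0\to\cB^\eta$, which proves the theorem.
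\end{proof}

\subsection{Operations on the tensor algebra}
In this subsection $T=T(H_\infty)$. The $\Sp$--equivariant maps between tensor powers of $H_\infty$ have a basis consisting of the maps which contract some pairs of letters and permute the others \cite[Section 4.3]{SS}. We call them \emph{contractions}. They make sense for every symplectic space.

\begin{Def}
An \emph{operation} is a homogeneous $\Sp$--equivariant map $T^{\otimes n}\to T^{\otimes m}$ which commutes with all tripods. If $m=0$, we call it an \emph{invariant}. An invariant is \emph{cyclic} if it factors through $|T|^{\otimes n}$.
\end{Def}

\begin{Prop}\label{prop:dict}
\begin{enumerate}
\item The operations of degree $-2\ell$ are the transposes of the cycles of excess zero in $\cN_\ell(\emptyset,m;n)$.
\item Every homogeneous $\Sp$--equivariant map $T^{\otimes n}\to T^{\otimes m}/(\text{length}\geq s)$ which commutes with all tripods lifts to an operation.
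\item For every cyclic invariant $\Phi$ there is a cycle of looped diagrams without inputs whose class in $HH_*(H^*(W_g))^{\otimes n}$ is sent by \eqref{eq:proj} to the restriction of $\Phi$ to $T(H_g)^{\otimes n}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $t$ be a tripod on some $H_g$. Put $V=H_g^*$ and $\epsilon$ in cohomological degree one. Let $V_t=\Q[\epsilon]\otimes V$ have the product $\epsilon t^*$, and let $\Delta$ be the symplectic form. This is a non-unital commutative Frobenius algebra over $\Q[\epsilon]$. Its bar construction is dual to $\Q[\epsilon]\otimes T(H_g)$ with differential $\pm\epsilon t$.

The diagrams of excess zero act, up to sign, by the transposes of the contractions. So we can identify the elements $\phi\in\cN_\ell(\emptyset,m;n)$ of excess zero with the equivariant maps of degree $-2\ell$. Then $d\phi$ acts on $V_t$ as $\pm\epsilon$ times the transpose of $[t,\phi]$.

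The diagrams of excess one act linearly independently as $g$ and $t$ vary. To see this, consider first a diagram with a block of three elements. Give these elements distinct indices $a,b,c$, give every other block an index $i$ of its own, and take $t=e_a\wedge e_b\wedge e_c$. Put $e_i,f_i$ on the ends of a chord, and $e_i$ on both elements of any other block of size two. On the element with index $a$ put $e_a$ if it is an input and $f_a$ if it is an output, and likewise for $b,c$. The resulting matrix coefficient is non-zero for this diagram only. The remaining diagrams have a singleton of genus one, and are separated in the same way by $t=e_a\wedge e_b\wedge f_b$.

Hence the part of $d\phi$ with $s$ inputs vanishes if and only if, for all $t$, the part of $[t,\phi]$ with values in length $s$ vanishes. This proves (1). Together with Theorem \ref{th:bar} and Lemma \ref{le:extend} it proves (2).

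For (3), write $\Phi$ as a cycle of chord diagrams on $n$ intervals, and close each interval to a circle with a unit at the start. This is a chain in the $n$--fold Hochschild complex of $cFr_+(0,-)$, that is, a sum of looped diagrams without inputs \cite[Section 2.2]{Kla}. The inner faces cancel by (1). The two outer faces on each circle cancel because $\Phi$ is cyclic. In $H^*(W_g)$ the diagonal class is the symplectic form on $H_g$ plus terms containing a unit, and the latter vanish in the normalized complex. So the class maps to $\pm\Phi$.
\end{proof}

\section{The symmetries of the operations on based loops}\label{sec:based}

The goal of this section is Theorem \ref{th:based}. It asserts that two subspaces of $\h_g(k)$ defined over $\Q$ agree. So it holds over every field of characteristic zero once it holds over $\mathbb C$, and we work over $\mathbb C$.

\subsection{Representations of the infinite symplectic group}
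A representation of $\Sp$ is \emph{algebraic} if it is a subquotient of a finite sum of tensor powers of $H_\infty$. We use the following facts from \cite{DPS} and \cite[Section 4.3]{SS}. The tensor powers are injective among algebraic representations, and every algebraic representation has a finite right resolution by summands of finite sums of tensor powers. The next lemma is analogous to the shift theorems of representation stability.

\begin{Lemma}\label{le:shift}
Let $M\subset H_\infty^{\otimes s}$ be a subrepresentation. For all large $N$, it is a direct summand as a representation of $\Sp(H_N^\perp)$.
\end{Lemma}
\begin{proof}
We first show that a surjection $\pi:X\to H_\infty^{\otimes s}$ of algebraic representations splits over some $\Sp(H_N^\perp)$. Up to permuting the indices there are finitely many monomials of length $s$ in the $e_i$ and $f_i$. So for large $N\geq s$, every monomial in $H_N^{\otimes s}$ has a preimage fixed by $\Sp(H_N^\perp)$.

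The space $H_\infty^{\otimes s}$ is the sum of the subspaces $\{\mu(y_1,\dots,y_a)\}\cong(H_N^\perp)^{\otimes a}$, where $\mu$ is a monomial on $H_N$ with $a$ empty places. Given $\mu$, choose distinct indices $i_1,\dots,i_a\leq N$ not occurring in it, and a fixed preimage $v$ of $\mu(e_{i_1},\dots,e_{i_a})$. Using the action of $\mathfrak{sp}$, put
\[\sigma(\mu(y_1,\dots,y_a))=D_{|f_{i_1}y_1|}\cdots D_{|f_{i_a}y_a|}\,v .\]
The map $\sigma$ is $\Sp(H_N^\perp)$--equivariant. The composite $\pi\sigma$ is the identity plus terms with fewer letters from $H_N^\perp$, so it is invertible. Thus $\pi$ splits. The same then holds for surjections onto summands of finite sums of tensor powers.

Now choose an exact sequence $0\to M\to H_\infty^{\otimes s}\to Q^1\to\dots\to Q^b\to0$ in which the $Q^i$ are such summands. After restriction the last map splits, so its kernel is a summand of a finite sum of tensor powers of $H_N^\perp\cong H_\infty$. The lemma follows by induction on $b$.
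\end{proof}

\subsection{The Johnson cokernel}
For $k\geq2$, let $\G_g$ be the part of weight $k$ of the complex $\mathsf{GC}^{\geq1}_{(g),1}$ of \cite{NW26}. It is spanned by connected, at least trivalent graphs of positive loop order without tadpoles. They have $v$ vertices, $l$ edges and $s$ legs labeled by $H_g$, with $2(l-v)+s=k$, and their degree is $2v-l-s+1$. The differential is the sum of a part splitting a vertex and a part joining two legs by means of the symplectic form. We use three facts.
\begin{enumerate}
\item[(G1)] For the splitting differential alone, $\G_g$ has no cohomology in degrees $\leq0$ \cite[Section 3.1]{NW26}.
\item[(G2)] For $g\geq3k$, the connecting map from the complex of trees induces an isomorphism $\h_g(k)/\jj_g(k)\cong H^1(\G_g)$ \cite[Section 3.3]{NW26}. Like (G1), this rests on \cite{FNW}.
\item[(G3)] The graphs without legs form Kontsevich's graph complex, which in this grading has no cohomology in degrees $\leq2$ \cite[Theorem 1.1]{Wil}.
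\end{enumerate}

\begin{Lemma}\label{le:coker}
The representation $\h_\infty/\jj_\infty$ has no non-zero $\Sp$--invariant vector. For $g\geq3k$ we have $\h_g(k)\cap\jj_\infty=\jj_g(k)$.
\end{Lemma}
\begin{proof}
We may assume $k\geq2$. The union $\G$ of the $\G_g$ is a bounded complex of injective algebraic representations. By (G1) and the filtration by loop order, it is exact in degrees $\leq0$. So it is the sum of a contractible complex and a complex starting in degree one, and therefore $H^1(\G)^{\Sp}=H^1(\G^{\Sp})$. Positive tensor powers of $H_\infty$ have no invariant vectors, so $\G^{\Sp}$ consists of the graphs without legs. The first claim follows from (G2) and (G3).

For the splitting differential, $\G/\G_g$ is a summand of $\G$. So $H^0(\G/\G_g)=0$ by (G1), and $H^1(\G_g)\to H^1(\G)$ is injective. This is the second claim.
\end{proof}

\subsection{Result and proof}
We regard $H^{\otimes n}$ as the subspace of $T^{\otimes n}$ with one letter in each factor.

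\begin{Theorem}\label{th:based}
An element $D\in\h_g(k)$ lies in $\jj_\infty$ if and only if $\phi(Dz)=0$ for all $n$, all invariants $\phi$ on $T^{\otimes n}$ and all $z\in H_g^{\otimes n}$.
\end{Theorem}
\begin{proof}
The condition is necessary by the definition of an invariant. Assume that it holds, and write $H=H_\infty$.

\emph{Step 1: $\phi\circ D=0$ for every invariant $\phi$.} Let $U$ be a finite-dimensional symplectic subspace of $H_g^\perp$. Filling some arguments of $\phi$ with letters from $U$ gives an invariant for $U^\perp$, and $U^\perp$ is isomorphic to $H$ by a map fixing $H_g$. Since $D$ kills $U$, we get $\phi(Dz)=0$ for all $z\in H^{\otimes n}$. Every tensor product of words arises from such a $z$ by concatenation and insertion of empty words. Both are operations and commute with $D$, so the claim follows.

\emph{Step 2: $D$ commutes with every operation $\psi$.} Applying Step 1 to $\phi$ and to $\phi\circ(\psi\otimes\operatorname{id})$ gives
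\[\phi([D,\psi]u\otimes z)=0\]
for all invariants $\phi$ and all $u$ and $z$. Consider the graded Fox pairing (compare \cite{MT})
\[\rho(ux\otimes yv)=\la x,y\ra\, uv\qquad(x,y\in H,\ u,v\in T),\]
which is zero if an argument is the empty word. Let $t$ be a tripod. Contracting the first and last letters of the equation $t\omega=0$ with $x$ and $y$ gives $\rho(tx\otimes y)+\rho(x\otimes ty)=0$. It follows that $\rho$ is an operation. The map $\rho(x\otimes-)$ reads off the first letter of a word. Iterating it and applying the augmentation, we see that the functionals $\phi(-\otimes z)$ separate the elements of $T^{\otimes m}$. Hence $[D,\psi]=0$.

\emph{Step 3: an operation with prescribed image.} Let $H^+=U\oplus H$ with $U$ a finite-dimensional symplectic space. Define $M_s\subset(H^+)^{\otimes s}$ by
\[M_2=(H^+)^{\otimes2},\qquad M_{s+1}=\Lambda^3H^+\cdot M_s,\]
where $\Lambda^3H^+$ acts by tripods. By Lemma \ref{le:shift} we can take $U$ so large that there are $\Sp(H)$--equivariant retractions $R_s:(H^+)^{\otimes s}\to M_s$ for all $s\leq k+2$.

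Cutting words at the letters from $U$ gives
\[T(H^+)=\bigoplus\nolimits_{p\geq0}U^{\otimes p}\otimes T(H)^{\otimes(p+1)},\]
compatibly with the actions of $\Sp(H)$ and $\h_\infty$. So Proposition \ref{prop:dict}(2) and Step 2 apply, component by component, to maps with values in $T(H^+)$.

We construct equivariant maps $\psi_s$ from the part of length $s$ of $T(H)^{\otimes2}$ to $M_s$, for $s\leq k+2$, such that
\[\psi_{s+1}(tu)=t\,\psi_s(u)\qquad\text{for all }t\in\Lambda^3H.\]
Put $\psi_2(x\otimes y)=xy$ for $x,y\in H$, and let the other components of length at most two be zero. Given the maps up to $\psi_s$, Proposition \ref{prop:dict}(2) provides a map $\psi'_{s+1}$ with values in $(H^+)^{\otimes(s+1)}$ which satisfies the equation. The right-hand side lies in $M_{s+1}$, so $\psi_{s+1}=R_{s+1}\psi'_{s+1}$ satisfies it as well. By the same proposition, these maps extend to a map $\psi:T(H)^{\otimes2}\to T(H^+)$ whose components are operations.

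\emph{Step 4: conclusion.} For $x,y\in H$, Step 2 gives
\[D(xy)=D\psi(x\otimes y)=\psi(D(x\otimes y))\in M_{k+2}.\]
By \eqref{eq:adj}, the map $u\mapsto D_{|u|}$ sends $M_{k+2}$ into $\jj(H^+)$. So $[D,D_{|xy|}]\in\jj(H^+)$. Applying an isometric embedding $H^+\to H$ which fixes $H_g$, $x$ and $y$, we find $[D,D_{|xy|}]\in\jj_\infty$. The $D_{|xy|}$ span the Lie algebra of $\Sp$. Hence the class of $D$ in $\h_\infty/\jj_\infty$ is invariant, and it vanishes by Lemma \ref{le:coker}.
\end{proof}

\section{From based loops to free loops}\label{sec:free}

We now turn invariants into cyclic invariants. To a tuple of conjugacy classes in $\bar\p$ we will attach a symplectic automorphism $\gamma$ of the completion of $\p$ by two conditions. The first says that $\gamma^{-1}$ puts the classes into a standard position. The second uses point pushing to control the passage from the closed to the bordered surface. We then evaluate a given invariant on $\gamma z$.

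\subsection{Point pushing}\label{sec:push}
Let $H$ have finite genus $G\geq2$. For $u\in\p$ put $E_u=D_{|u\omega|}\in\h(H)$. From the definition and \eqref{eq:adj} we get, for $h,y\in H$ and $E\in\h(H)$,
\begin{equation}\label{eq:E}
E_h(y)=[h,y]+\la y,h\ra\omega,\qquad E_u(y)\equiv[u,y]\bmod I,\qquad[E,E_u]=E_{Eu}.
\end{equation}
So $E_\omega$ is central, and $\kk=\{E_u\mid u\in\p\}$ and $\kk_*=\{E_u\mid u\in I\}$ are ideals. The ideal $\kk$ acts on $\bar\p$ by inner derivations, and $\kk_*$ acts by zero.

Let $P:\p\to\jj(H)$ be the Lie homomorphism with $P(h)=E_h$ for $h\in H$. It is the graded version of pushing the boundary around the surface (compare \cite{Hai}).

\begin{Lemma}\label{le:push}
We have $P(I)=\Q E_\omega$ and $\kk=P(\p)+\kk_*$. The map $P:\p\to\h(H)/\Q E_\omega$ is $\jj(H)$--equivariant.
\end{Lemma}
\begin{proof}
By \eqref{eq:E}, $P([h,h'])=E_{[h,h']}+\la h',h\ra E_\omega$. So $P(\omega)=(1-G)E_\omega$, which gives the first claim. The map $u\mapsto E_u$ is a Lie homomorphism modulo $\kk_*$, so it agrees with $P$ modulo $\kk_*$. This gives the second claim.

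For a tripod $t$ and $h\in H$ we have $[t,P(h)]=E_{th}\equiv P(th)$ modulo $E_\omega$, because $th$ has length two. Both $u\mapsto[t,P(u)]$ and $u\mapsto P(tu)$ are derivations along $P$, so they agree modulo $E_\omega$ on all of $\p$.
\end{proof}

\subsection{Natural splittings}\label{sec:split}
Fix $g\geq2$. Let $K=\Q(\tau_{ij}\mid1\leq i<j\leq2g)$ be a field of rational functions, and put $H_0=H_g\otimes K$. Any two symplectic forms of the same rank over a field are isomorphic. So $H_0$ has a basis $x_1,\dots,x_{2g}$ with $\la x_i,x_j\ra=\tau_{ij}$ for $i<j$. From now on we work over $K$.

We will use $H=H_0\oplus H_1$, with $\omega=\omega_0+\omega_1$, and we need projections which commute with $\h(H_1)$. We obtain them by treating $(\p(H_1),\omega_1)$ as a variable.

For a pair $(L,c)$ of a Lie algebra and an element $c\in L$, put
\[\p=\p(H_0)*L,\qquad T=U\p,\qquad\omega=\omega_0+c,\]
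and define $I$, $\bar\p$ and $\bar T$ as before. Let $\h'$ be the quotient of $|S^2\p|$ by its summand without letters from $H_0$. For the pair $(\p(H_1),\omega_1)$, the part of $\h'$ of length at least three is $\h(H)/\h(H_1)$.

For $h,y\in H_0$, the element $D_w(y)$ and the derivation $E_h$ make sense for every pair, if we declare $L$ orthogonal to $H_0$. So there are natural maps
\begin{align*}
\alpha&:\p\to\h',&\alpha(u)&=|u\omega|,\\
\beta&:\h'\to\bigoplus\nolimits_i\bar\p/[x_i,\bar\p],&\beta(w)&=(D_w(x_i))_i,\\
\delta&:\h'\to\big(\h'/K\alpha(\omega)\big)^2,&\delta(w)&=(E_{e_1}w,E_{f_1}w).
\end{align*}
They satisfy $\beta\alpha=0$ and $\delta\alpha(\omega)=0$.

\begin{Prop}\label{prop:split}
The following hold, with all complements, projections and sections homogeneous and natural in $(L,c)$.
\begin{enumerate}
\item The centralizer of $x_i$ in $\bar\p$ is $Kx_i$, and $[x_i,\bar\p]$ has a complement $C_i$ in $\bar\p$.
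\item We have $\ker\beta=\im\alpha$, and there is a projection $\pr_1$ of the target of $\beta$ onto $Z_1=\im\beta$.
\item The kernel of $\delta$ on $\alpha(I)$ is $K\alpha(\omega)$. There is a projection $\pr_2$ of the target of $\delta$ onto $Z_2=\delta\alpha(I)$, and $\delta\alpha:I\to Z_2$ has a section.
\end{enumerate}
\end{Prop}

We reduce to abelian $L$ by a version of Nakayama's lemma. Call a functor of pairs \emph{standard} if it is a summand of a direct sum of functors $(L,c)\mapsto L^{\otimes n}$, each of which is assigned a \emph{level} $p\geq0$. In our examples the level is the number of letters from $H_0$. Evaluating on free pairs shows that the natural maps between tensor powers are built from permutations, brackets and insertions of $c$. We require all natural maps, including idempotents, to be \emph{homogeneous}: up to a fixed shift, they lower the level by twice the number of inserted copies of $c$. The \emph{top} of a functor is its restriction to abelian $L$ and $c=0$.

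\begin{Lemma}\label{le:nak}
A map of standard functors which is injective (surjective) on tops is split injective (split surjective). If a complex $F_2\xrightarrow{\alpha}F_1\xrightarrow{\beta}F_0$ of standard functors is exact on tops, then it is exact, and $\im\alpha$ and $\im\beta$ are summands.
\end{Lemma}
\begin{proof}
Consider an endomorphism without shift of a sum of tensor powers. If it vanishes on tops, it lowers $(p,n)$ lexicographically, so it is locally nilpotent. Hence an endomorphism of a standard functor which is the identity on tops is invertible. The tops are sums of Schur functors, so they are semisimple. Maps between them are given by permutations, so they lift. This proves the first statement.

For the second, choose a complement to $\ker\beta$ on tops, and let $F$ be the corresponding sum of Schur functors of $L$. As above we find $i:F\to F_1$ and $q:F_0\to F$ with $q\beta i=\operatorname{id}$. The map $\alpha:F_2\to\ker(q\beta)$ is surjective on tops, hence surjective. So $\ker\beta=\ker(q\beta)=\im\alpha$, and $\im\beta=\beta iF$.
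\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We first check that the functors are standard. This is clear for $T=\bigoplus_pH_0^{\otimes p}\otimes(UL)^{\otimes(p+1)}$. Put $a=e_1$ and $b=f_1$. The relation $\omega=0$ rewrites $ba$, and this rule has no overlaps with itself or with the relations of $UL$. By the diamond lemma, $\bar T$ is isomorphic to the summand of $T$ spanned by the \emph{normal} words, those in which no $b$ is immediately followed by $a$. The Lie algebras $\p$ and $\bar\p$ are natural summands of their enveloping algebras, and $I$ is a summand of $\p$ by Lemma \ref{le:nak}. The part of $|T|$ of level $p\geq1$ is $((H_0\otimes UL)^{\otimes p})_{\mathbb Z/p}$, so $\h'$ is standard by \eqref{eq:pbw}.

When we compute on tops, we take $L$ finite-dimensional and give its elements length one. We may also extend $K$ to its algebraic closure.

(1) Normal words remain normal when multiplied by $e_2$ on either side. So only the polynomials in $e_2$ commute with $e_2$ in $\bar T$. Since $\Sp(H_0)$ is transitive on non-zero vectors, the centralizer in $\bar\p$ of any non-zero $x\in H_0$ is $Kx$. Now apply Lemma \ref{le:nak} to $Kx_i\to\bar\p$ and then to $\ad x_i:\bar\p/Kx_i\to\bar\p$.

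(2) It is enough to prove exactness on tops. There $\h'$ maps to $|\bar T|$. By \eqref{eq:pbw} the kernel is spanned by the $|uv|$ with $u\in\p$ and $v\in I$. Since $|u[y,v]|=|[u,y]v|$, this kernel is $\im\alpha$.

Let $w\in\ker\beta$ be homogeneous of level $p\geq1$. Then $|x_iD_w(x_i)|=0$ in $|\bar T|$. This says that the image of $w$ in $|\bar T|$ is killed by $D_{|x_ix_i|}\in\mathfrak{sp}(H_0)$. These elements generate $\mathfrak{sp}(H_0)$, because all $\tau_{ij}$ are non-zero. So $\sigma w-w\in\im\alpha\subset\ker\beta$ for all $\sigma\in\Sp(H_0)$. It follows that $D_w(x)\in[x,\bar\p]$ for every $x\in H_0$.

On the projective space of $H_0$, the bracket defines in each length a map of vector bundles $\bar\p\otimes\mathcal O\to\bar\p\otimes\mathcal O(1)$. By the proof of (1) it has constant rank, with kernel $0$ or $\mathcal O(-1)$. The map $x\mapsto D_w(x)$ is a section of its image. Since $H^1(\mathcal O(-1))=0$, there is one $y\in\bar\p$ with $D_w(x)=[y,x]$ for all $x\in H_0$. Euler's formula
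\begin{equation}\label{eq:euler}
p\,w=\sum\nolimits_{i=1}^g\big(|f_iD_w(e_i)|-|e_iD_w(f_i)|\big)
\end{equation}
now gives $pw=2|y\omega|=0$ in $|\bar T|$. So $w\in\im\alpha$.

(3) The element $\alpha(u)$ determines the brackets $[u,x_i]\in\bar\p$, and hence by (1) the class of $u$ in $\bar\p$. We get a surjection of standard functors $\im\alpha\to\bar\p$ with kernel $\alpha(I)$. So $\alpha(I)$ is standard, and so is $\alpha(I)/K\alpha(\omega)$. By Lemma \ref{le:nak}, it remains to show that $\delta$ is injective on the top of this quotient.

Let $w\in\alpha(I)$ have length $d\geq4$ and satisfy $\delta(w)=0$. Inner derivations act trivially on cyclic words, and $\delta(w)$ is longer than $\alpha(\omega)$. So by \eqref{eq:E}, $w$ is killed by the derivation $b\mapsto\omega$ and by the derivation $a\mapsto\omega$, where all other letters are sent to zero. We claim:
\begin{itemize}
\item[$(*)$] Let $w\in|T|$ have length $d\geq2$ and be killed by both derivations. If $a$ or $b$ occurs in $w$, then both occur, $d$ is even, and the part of $w$ with the most letters $b$ is a multiple of $|[a,b]^{d/2}|$.
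\end{itemize}

Suppose that $b$ occurs. Let $w_j$ be the part with $j$ letters $b$, and let $N\geq1$ be maximal with $w_N\neq0$. Write the derivation $b\mapsto\omega$ as $\partial'+\partial''$, where $\partial'b=[a,b]$ and $\partial''b=\omega-[a,b]$. Then
\[\partial'w_N=0,\qquad\partial''w_N+\partial'w_{N-1}=0.\]
Let $R$ be the subalgebra generated by the letters other than $b$. Cutting at the letters $b$, we view $w_N$ as a cyclically symmetric element of $R^{\otimes N}$, on which $\partial'$ acts diagonally by $-\ad a$. As a $K[a]$--bimodule, $R$ is the sum of $K[a]$ and a free bimodule. On every summand of $R^{\otimes N}$ with a free factor, $\partial'$ is multiplication by a non-zero linear form on a free module over a polynomial ring, so it is injective. Hence $w_N$ is a cyclically symmetric polynomial in $K[a]^{\otimes N}=K[t_1,\dots,t_N]$.

In the second equation, consider the cyclic words $|e_2f_2\,a^{j_1}ba^{j_2}\cdots ba^{j_N}|$, written as monomials $t_1^{j_1}\cdots t_N^{j_N}$. The term $\partial''w_N$ contributes $Nw_N$. The term $\partial'w_{N-1}$ contributes a multiple of $t_1-t_N$. So $N\geq2$, and $w_N$ is divisible by $t_1-t_N$. By cyclic symmetry it is divisible by $\prod_{j\in\mathbb Z/N}(t_j-t_{j+1})$, which is the polynomial of $|[a,b]^N|$. For $N=2$ we use here that a symmetric multiple of $t_1-t_2$ is a multiple of its square.

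In particular $d-N\geq N$, and $a$ occurs. Let $N'\geq d-N$ be the maximal number of letters $a$. Exchanging the roles of $a$ and $b$ gives $d-N'\geq N'$. So $N=N'=d/2$, which proves $(*)$.

The elements $|\omega^N|$ are killed by both derivations. By $(*)$, subtracting a multiple of one of them from $w$ leaves an element in which neither $a$ nor $b$ occurs. Projecting to $|S^2\p|$, we get $w=\lambda|\omega^2|+w'$, where $w'\in\alpha(I)$ contains neither $a$ nor $b$. For $y\in H_0$, the element $D_{w'}(y)$ lies in $I$ and is a combination of normal words, so it vanishes. By \eqref{eq:euler}, $w'=0$.
\end{proof}

\subsection{Building cyclic invariants out of invariants}
Fix $k\geq1$, an invariant $\phi$ on $T^{\otimes n}$ which is supported in length $n+k$, and an element $z\in H_0^{\otimes n}$. Let $H=H_0\oplus H_1$, where $H_1$ has finite genus $g_1\geq k$. We apply Proposition \ref{prop:split} to the pair $(\p(H_1),\omega_1)$. By naturality, the $C_i$, $\pr_1$ and $\pr_2$ are preserved by $\Sp(H_1)$ and $\h(H_1)$.

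In this subsection all graded spaces are completed. Let $X$ be the set of tuples $x'=(x'_1,\dots,x'_{2g})$ with
\[x'_i=x_i+\sum\nolimits_{s\geq1}v_{i,s},\qquad v_{i,s}\in\p\text{ of length }s+1.\]
We give the variable $v_{i,s}$ degree $s$.

The image of $x'_i$ in $\bar\p$ is conjugate under $\exp\bar\p$ to exactly one element $x_i+\lambda_i(x')$ with $\lambda_i(x')\in C_i$ of length at least two. Existence follows by induction on the length. For uniqueness, let $e^y$ conjugate one such element to another. Multiplying $e^y$ by the exponential of a multiple of the first element, we can assume that the lowest term $y_0$ of $y$ is not a non-zero multiple of $x_i$. Then $[y_0,x_i]\in C_i$, so $y_0=0$ by Proposition \ref{prop:split}(1).

We regard $\lambda=(\lambda_i)_i$ as a map to the target of $\beta$. For $x'\in X$ and $\gamma\in\exp\h(H)$ define
\[\Psi(x',\gamma)=\Big(\pr_1\lambda(\gamma^{-1}x'),\ \pr_2\big(\Ad_\gamma^{-1}P(\gamma h)-E_h\big)_{h=e_1,f_1}\Big)\in Z_1\oplus Z_2.\]
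We grade $Z_1$ and $Z_2$ so that $\beta$ and $\delta$ preserve the degree of derivations. Then $\Psi$ takes values in positive degrees.

\begin{Lemma}\label{le:gauge}
For every $x'\in X$ the equation $\Psi(x',\gamma)=0$ has a solution, and
\[F(x')=\phi(\gamma z)\]
is independent of the solution. The function $F$ is a homogeneous polynomial of degree $k$. It is invariant under $\Sp(H_1)$, under $\exp\jj(H)$, and under conjugating each $x'_i$ separately.
\end{Lemma}
\begin{proof}
The set of solutions $(x',\gamma)$ is preserved by the following changes.
\begin{enumerate}
\item[(a)] Conjugating any $x'_i$. This holds by the definition of $\lambda$.
\item[(b)] $(x',\gamma)\mapsto(jx',j\gamma)$ for $j\in\exp\jj(H)$. This holds by Lemma \ref{le:push}.
\item[(c)] $(x',\gamma)\mapsto(x',j\gamma)$ for $j\in\exp P(\p)$. This follows from (b), since $j$ acts on $\bar\p$ by an inner automorphism.
\item[(d)] $(x',\gamma)\mapsto(x',\gamma\gamma_1)$ for $\gamma_1\in\exp\h(H_1)$. Indeed, $\gamma_1$ fixes $H_0$ and the $E_h$ with $h\in H_0$, so $\Psi(x',\gamma\gamma_1)=\gamma_1^{-1}\Psi(x',\gamma)$.
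\item[(e)] $(x',\gamma)\mapsto(\sigma x',\sigma\gamma\sigma^{-1})$ for $\sigma\in\Sp(H_1)$.
\end{enumerate}
None of them changes $\phi(\gamma z)$.

For $E\in\h(s)$ we have $\Psi(x',\gamma e^E)=\Psi(x',\gamma)+\psi(E)$ modulo degrees greater than $s$, where
\[\psi(E)=\big(-\beta(E),\ \psi_2(E)\big),\qquad\psi_2(E)=\pr_2\big(P(Eh)-[E,E_h]\big)_{h=e_1,f_1}.\]
The first component maps onto the positive part of $Z_1$. By Proposition \ref{prop:split}(2) and Lemma \ref{le:push}, its kernel is $P(\p)+\kk_*+\h(H_1)$. The map $\psi_2$ vanishes on $\jj(H)\supset P(\p)$ and on $\h(H_1)$. For $E\in\kk_*$ we have $Eh\in I$, so $\psi_2(E)=\delta(E)$ by Lemma \ref{le:push} and \eqref{eq:adj}. By Proposition \ref{prop:split}(3), $\psi$ is therefore onto in positive degrees, and
\[\ker\psi=P(\p)+\h(H_1).\]

Using a graded linear section of $\psi$, we construct a solution degree by degree. Its part of degree $s$ is a homogeneous polynomial of degree $s$ in $x'$.

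Let $\gamma$ and $\gamma'$ be solutions with $\gamma'=\gamma e^E$ modulo degrees greater than $s$, where $E\in\h(s)$. Then $\psi(E)=0$, so $E=E'+E''$ with $E'\in P(\p)$ and $E''\in\h(H_1)$. By (c) and (d), $e^{E'}\gamma e^{E''}$ is a solution giving the same value as $\gamma$, and it agrees with $\gamma'$ up to degree $s$. Since $\phi(\gamma z)$ only depends on $\gamma$ up to degree $k$, the function $F$ is well-defined. Its invariance follows from (a), (b) and (e).
\end{proof}

\begin{Lemma}\label{le:global}
There are a finite sum $\Phi$ of cyclic invariants defined over $\Q$ and an element $\theta\in K^\times$ such that
\[\Phi(e^{x'_1}\otimes\dots\otimes e^{x'_{2g}})=\theta\,F(x')\qquad\text{for all }x'\in X.\]
\end{Lemma}
\begin{proof}
By the first fundamental theorem for $\Sp(H_1)$, the function $F$ is a $K$--linear combination of complete contractions of copies of the tensors $v_{i,s}$ and the vectors $x_j$. Here we use that the pairing on $H_1$ can be expressed by the pairing on $H$ and the pairings with the $x_j$. The same formula defines a function for every larger $H_1$.

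This function is still invariant under tripods and conjugation. Indeed, its derivative along a tripod $t$ is an $\Sp(H_1)$--invariant function of $t$ and $x'$. Likewise, its derivative along the conjugation of $x'_i$ by $y\in H$ is an invariant function of $y$ and $x'$. Both have degree $k-1$ in $x'$. So each of their terms involves at most $2k+1$ tensor factors, and hence at most $k$ pairings on $H_1$. They vanish in genus $g_1\geq k$, so by the second fundamental theorem they vanish in every genus.

In the formula for $F$, now replace $x_j$ by the linear part $\bar x'_j$ of $x'_j$, replace $\tau_{ij}$ by $\la\bar x'_i,\bar x'_j\ra$, and multiply by a common denominator $\theta\in\Q[\tau_{ij}]$. We obtain an $\Sp$--invariant polynomial $\widetilde F$ on $\p(H_\infty)^{2g}$ with rational coefficients, which restricts to $\theta F$ on $X$.

Tripods and conjugation do not change the linear parts. So the derivatives of $\widetilde F$ along them vanish whenever $\bar x'=x$. By Witt's theorem they vanish whenever the Gram matrix of $\bar x'$ is $(\tau_{ij})$. This is the generic Gram matrix and the derivatives have rational coefficients, so they vanish identically.

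Finally, polarization and the Poincar\'e--Birkhoff--Witt isomorphism turn $\widetilde F$ into a linear form $\Phi$ on $T^{\otimes2g}$, supported in finitely many lengths, with $\Phi(e^{x'_1}\otimes\dots\otimes e^{x'_{2g}})=\widetilde F(x')$. It is $\Sp$--invariant, it is annihilated by tripods, and it vanishes on $[H_\infty,T]=[T,T]$ in each factor. So its homogeneous parts are cyclic invariants.
\end{proof}

\subsection{Result and proof}
\begin{Theorem}\label{th:main}
Let $g\geq2$ and let $\bar D\in\bar\h_g(k)$. Suppose that $\bar D$ annihilates all classes in $HH_*(H^*(W_g))^{\otimes2g}$ given by cycles of looped diagrams without inputs. Then $\bar D$ lies in the image of $\h_g(k)\cap\jj_\infty$. For $g\geq3k$, the three conditions of Theorem \ref{th:A} are equivalent.
\end{Theorem}
\begin{proof}
Lift $\bar D$ to $D\in\h_g(k)$. By Proposition \ref{prop:dict}(3) and the equivariance of \eqref{eq:proj}, we have $\Phi\circ D=0$ on $T(H_g)^{\otimes2g}$ for every cyclic invariant $\Phi$. The tuples $x$ and $e^Dx$ lie in the completion of $\p(H_0)$. So Lemma \ref{le:global} gives
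\begin{equation}\label{eq:van}
F(e^Dx)=F(x)=0
\end{equation}
for the function $F$ built from any $\phi$, any $z$ and any $g_1\geq k$. The last equality holds since $F$ is homogeneous of positive degree.

We compute the left-hand side. For $h\in H_0$ we have $Dh\in\p(H_0)$. So $[D,E_h]=E_{Dh}$ and $P(Dh)$ are cyclic words in $H_0$ and $\omega_1$, given by formulas independent of $H_1$. In other words, $\psi_2(D)$ is the image of an element of $Z_2(Kc,c)$, for the one-dimensional Lie algebra $Kc$, under $c\mapsto\omega_1$.

Apply the natural section of Proposition \ref{prop:split}(3) to the negative of this element. We obtain a Lie polynomial $u(c)$ in $H_0$ and $c$ which lies in the ideal generated by $\omega_0+c$. It is independent of $\phi$, $z$ and $g_1$. The derivation $\kappa=E_{u(\omega_1)}\in\kk_*$ has degree $k$ and satisfies $\psi_2(D+\kappa)=0$.

Since $\kappa$ acts by zero on $\bar\p$, the element $\gamma=e^{D+\kappa}$ solves $\Psi(e^Dx,\gamma)=0$ up to degree $k$. It can be corrected in higher degrees to a solution. So \eqref{eq:van} becomes
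\[\phi\big((D+\kappa)z\big)=0\qquad\text{for all }g_1\geq k.\]

The tensor $(D+\kappa)z$ is a fixed expression in $H_0$ and $\omega_1$, and $\phi$ is a fixed combination of contractions. Hence the left-hand side is given by a polynomial in $g_1$, for all $g_1\geq0$. This polynomial has infinitely many zeros, so it vanishes at $g_1=0$. Thus, with $\kappa_0=E_{u(0)}\in\h(H_0)$, we have
\[\phi\big((D+\kappa_0)z\big)=0\]
for all invariants $\phi$ and all $z\in H_0^{\otimes n}$. For invariants supported in a length other than $n+k$, this is automatic.

By Theorem \ref{th:based}, $D+\kappa_0\in\jj_\infty\otimes K$. The derivation $\kappa_0$ maps to zero in $\bar\h_g\otimes K$. So $\bar D$ lies in the image of $\h_g(k)\cap\jj_\infty$ over $K$, and therefore over $\Q$.

For $g\geq3k$ this image is $\bar\jj_g(k)$ by Lemma \ref{le:coker}, which gives (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is Proposition \ref{prop:easy}. Finally, (2)$\Rightarrow$(3) is the case $p=0$, since looped diagrams define formal operations \cite[Theorem A]{Kla}.
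\end{proof}

\appendix
\section{An overview of the notation}
\begin{center}
\begin{tabular}{|l|p{8.5cm}|l|}
\hline
Symbol&Description&Section\\ \hline
$\p$, $T$&free Lie algebra and tensor algebra&1.1\\
$\bar\p$, $\bar T$&their quotients by $\omega$&1.1\\
$\h$, $\bar\h$&derivations for the bordered and the closed surface&1.1\\
$\jj$, $\bar\jj$&their subalgebras generated in degree one&1.1\\
$\cB_\ell$, $\cN_\ell$&diagrams on intervals, formal operations on the bar construction&2.1\\
$\cB'_\ell$&diagrams of genus zero&2.2\\
$\G_g$&graphs of positive loop order&3.2\\
$\kk$, $\kk_*$&the $E_u$ with $u\in\p$ and with $u\in I$&4.1\\
$P$&point pushing&4.1\\
$\h'$&elements of $|S^2\p|$ with a letter from $H_0$&4.2\\ \hline
\end{tabular}
\end{center}

\end{document}
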